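\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\rE}{{\rm E}}
\newcommand{\as}{{\rm as}}
\newcommand{\hb}{\hat{b}}

\title{Joint eigenfunctions for the relativistic Calogero-Moser Hamiltonians of hyperbolic type.\\ Optimal asymptotics and series expansions}
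\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halln\"as and Ruijsenaars proved that their normalized joint eigenfunctions $\rE_N(b;x,y)$ have factorized asymptotics as $d=\min_j(y_j-y_{j+1})\to\infty$, with a remainder bound that grows polynomially in $x$. We determine the exact order of the remainder, uniformly in $x\in\R^N$, for all $N\geq 2$, all positive periods $a_\pm$ and all couplings with $0<\re b<a_++a_-$. Apart from the free cases $b=a_\pm$, it is $\exp(-2\pi d/\max(a_+,a_-))$ for $a_+\ne a_-$ and $d^2\exp(-2\pi d/a_+)$ for $a_+=a_-$. We also show that $\rE_N$ is bounded on $\R^N\times\R^N$, that it factorizes uniformly into clusters, and that it has a convergent expansion of Harish-Chandra type.
\end{abstract}

\tableofcontents

\section{Introduction}

In three papers \cite{HR14,HR18,HR21}, cited below as I, II and III, Halln\"as and Ruijsenaars constructed joint eigenfunctions $J_N$ for the analytic difference operators (A$\Delta$Os) of the hyperbolic relativistic Calogero-Moser system, studied them in detail for $N=2,3$, and proved for every $N$ that their asymptotics is that of soliton scattering. Belousov, Derkachov, Kharchev and Khoroshkin subsequently established the conjectured duality \cite{BDKK2}, orthogonality and completeness \cite{BDKK3}, and a reflection symmetry in the coupling \cite{BDKK4}. Our aim is to find the exact size of the remainder in the asymptotics of III.

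To state the results we recall the construction. Given $a_+,a_->0$, put
\be
\alpha\equiv \frac{2\pi}{a_+a_-},\quad a\equiv\frac{a_++a_-}{2},\quad a_s\equiv\min(a_+,a_-),\quad a_l\equiv\max(a_+,a_-).
\ee
The coupling $b$ varies over $S_a\equiv\{b\in\C\mid 0<\re b<2a\}$, and we write $\hb\equiv 2a-b$. With $G$ the hyperbolic gamma function \cite{R97}, set
\be
c(b;z)\equiv\frac{G(z+ia-ib)}{G(z+ia)},\quad u(b;z)\equiv-\frac{c(b;z)}{c(b;-z)},\quad C_N(b;x)\equiv\prod_{j<k}c(b;x_j-x_k),
\ee
and $W_N(b;x)\equiv 1/C_N(b;x)C_N(b;-x)$. The dependence on $b$ is often suppressed. Writing $\Sigma x$ for the sum of the entries of $x$, one has $J_1(x,y)\equiv e^{i\alpha xy}$ and
\begin{multline}\label{JN}
J_N(b;x,y)\equiv\frac{e^{i\alpha y_N\Sigma x}}{(N-1)!}\int_{\R^{N-1}}dz\,W_{N-1}(z)\prod_{j=1}^N\prod_{k=1}^{N-1}c(z_k-x_j-i\hb/2)\\
\times J_{N-1}(b;z,(y_1-y_N,\ldots,y_{N-1}-y_N)).
\end{multline}
The function relevant to scattering is
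\be\label{EN}
\rE_N(b;x,y)\equiv\frac{(\phi\,\cG)^{N(N-1)/2}J_N(b;x,y)}{C_N(b;x)C_N(\hb;y)},\quad \phi\equiv e^{-i\alpha b\hb/4},\quad \cG\equiv\frac{G(ib-ia)}{\sqrt{a_+a_-}},
\ee
and its asymptotic form is
\be\label{Eas}
\rE_N^{\as}(x,y)\equiv\sum_{\sigma\in S_N}\frac{C_N(x_\sigma)}{C_N(x)}e^{i\alpha x_\sigma\cdot y},\qquad
\frac{C_N(x_\sigma)}{C_N(x)}=\prod_{\substack{j<k\\ \sigma^{-1}(j)>\sigma^{-1}(k)}}(-u(x_k-x_j)),
\ee
where $x_\sigma\equiv(x_{\sigma(1)},\ldots,x_{\sigma(N)})$. Let $d_N(y)\equiv\min_{j<k}(y_j-y_k)$. The main result of III, Theorem~2.4, states that for $0<\re b\le a_l$ and $r\in[a_s/2,a_s)$,
\be\label{old}
|(\rE_N-\rE_N^{\as})(b;x,y)|\le C(r,b)P(x)e^{-\alpha rd_N(y)},\qquad x,y\in\R^N,\ \ d_N(y)>0,
\ee
with $P$ a polynomial in $|x_1|,\ldots,|x_N|$ of degree at most $N(N-1)/2$. The symmetry of \cite{BDKK4} amounts to $\rE_N(b)=\rE_N(\hb)$, so it extends \eqref{old} to all of $S_a$. To our knowledge, this is the best estimate available for general $N$.

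Our principal result, proved in Section~\ref{Sec5}, removes the polynomial and reaches the optimal rate. Define
\be\label{varpi}
\varpi(s)\equiv\begin{cases}e^{-\alpha a_ss},&a_+\ne a_-,\\ (1+s)^2e^{-\alpha as},&a_+=a_-.\end{cases}
\ee
Theorem~\ref{Thm:main} says that, with $C(b)$ locally bounded on $S_a$,
\be\label{new}
|(\rE_N-\rE_N^{\as})(b;x,y)|\le C(b)\,\varpi(d_N(y)),\qquad b\in S_a,\ \ x,y\in\R^N,\ \ d_N(y)\geq 0.
\ee
By Theorem~\ref{Thm:sharp}, the supremum of the left side over $x\in\R^N$ and $d_N(y)=d$ is also bounded below by a positive multiple of $\varpi(d)$ for large $d$. The only exceptions are the free cases $b=a_\pm$ of I. Along the way we show that $\rE_N$ is bounded on $\R^N\times\R^N$, and that it splits into products $\rE_k\rE_{N-k}$ when a single difference $y_k-y_{k+1}$ is large (Theorem~\ref{Thm:cluster}). This last estimate is uniform in all other variables and holds with any rate $r<a_s$; for it we do not claim the endpoint.

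The proofs rest on a series expansion. After some preliminaries in Section~\ref{Sec2}, we show in Section~\ref{Sec3} that for almost all periods $J_N$ is a sum over $S_N$ of products of two Noumi-Shiraishi series \cite{NS12}, convergent for large $d_N(y)$. In Section~\ref{Sec4} we pass to arbitrary periods. The expansion then still converges if its terms are suitably grouped (Theorem~\ref{Thm:conv}). More importantly, it yields estimates that hold whenever the large parameter is comparable to the largest of all differences $x_j-x_{j+1}$, $y_j-y_{j+1}$. Duality and induction on $N$ turn these into uniform estimates.

Expansions of this kind go back to Harish-Chandra, and to Heckman and Opdam for the nonrelativistic system, cf.~\cite{O95}. For $q$-difference operators with $|q|<1$ they were developed in \cite{vMS10,NS12,S14}; here $|q|=1$. An expansion of the integral \eqref{JN} into products of two series was obtained by Bullimore, Kim and Koroteev \cite{BKK15}, who identified the integral with a sum of residues. The case $N=2$ is treated in \cite{DKKSS}. Halln\"as \cite{H26} dealt with couplings $b\in a_+\N$, where the series terminate, and posed the problem of establishing the precise connection between such expansions and the recursive construction.

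\section{Analyticity and a priori bounds}\label{Sec2}

Throughout, $b$ lies in a compact set $\cB\subset S_a$ that is invariant under $b\mapsto\hb$. Constants may depend on $N$, $a_\pm$, $\cB$ and on parameters fixed in the statement at hand. They do not depend on $x,y$ unless we say so. We use the notation $\N=\{0,1,2,\ldots\}$ and
\be
\|x\|\equiv\max_j|x_j|,\quad V(x)\equiv\sum_{j<k}|x_j-x_k|,\quad \ga\equiv\alpha\,\re b/2,\quad \cL\equiv\N a_++\N a_-.
\ee
At times we deform the periods to $(\tau a_+,a_-/\tau)$, with $\tau\in\C$ close to $1$. This leaves $\alpha$ and $\ga$ unchanged. Unless $\tau$ is mentioned, $\tau=1$.

The poles of $c(b;z)$ lie in $i\cL\cup(-i\hb-i\cL)$, the one at $z=0$ being simple, and its zeros lie in $(ib+i\cL)\cup(-2ia-i\cL)$. In particular, $u$ is regular on $\R$ and $u(0)=1$. Shifting the contour in the defining integral of $G$ gives, for small $\eta>0$ and $|\im z|<\re a$,
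\be\label{logG}
\log G(z)=-\frac{i\pi}{24}\Big(\frac{a_+}{a_-}+\frac{a_-}{a_+}\Big)-\frac{i\alpha z^2}{4}+\frac14\int_{\R+i\eta}\frac{e^{2izv}\,dv}{v\sinh(a_+v)\sinh(a_-v)}.
\ee
Together with $G(-z)=1/G(z)$ and the difference equations for $G$, this shows that $\phi^{\mp1}e^{\pm\alpha bz/2}c(b;z)\to1$ as $\re z\to\pm\infty$, uniformly for bounded $\im z$ and $\tau$ near $1$. With the same uniformity, and at a positive distance from the respective poles, we therefore have
\be\label{cbd}
|c(b;z)|\le Ce^{-\ga|\re z|},\qquad |1/c(b;z)|\le Ce^{\ga|\re z|}.
\ee
For $\tau=1$ the first pole above the contour in \eqref{logG} is $v=i\pi/a_l$. It is simple if $a_+\ne a_-$ and double otherwise. Setting $M(s)\equiv\phi\, e^{-\alpha\hb s/2}/c(\hb;s)$, we obtain
\be\label{Mu}
|M(s)-1|+|u(\pm s)+\phi^{\pm2}|\le C\begin{cases}e^{-\alpha a_ss},&a_+\ne a_-,\\ (1+s)e^{-\alpha as},&a_+=a_-,\end{cases}\qquad s\geq0.
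\ee

It is convenient to work with
\be\label{Psi}
\Psi_N(x,y)\equiv\cG^{N(N-1)/2}\exp\Big(\frac{\alpha\hb}{2}\sum_{j<k}(y_j-y_k)\Big)J_N(x,y).
\ee
This function is symmetric in $x$, and
\be\label{EPsi}
\rE_N(x,y)=M_N(y)\Psi_N(x,y)/C_N(x),\qquad M_N(y)\equiv\prod_{j<k}M(y_j-y_k).
\ee

Besides \eqref{old}, we quote two results on $J_N$. The first is the duality theorem \cite[Theorem~5]{BDKK2}: for $b\in S_a$ and $x,y\in\R^N$, the function $\cG^{N(N-1)/2}J_N$ is invariant under $(b,x,y)\mapsto(\hb,y,x)$. Thus
\be\label{dual}
\rE_N(b;x,y)=\rE_N(\hb;y,x).
\ee
We also note that $u(\hb;z)=u(b;z)$. The second is the eigenfunction property (I~Section~6, see also \cite[Theorem~1]{BDKK2}). For $b\in(0,a_s)$ and $y\in\R^N$, the function $J_N$ is holomorphic for $\max_{j,l}|\im(x_j-x_l)|<2a-b$, and near $\R^N$ it satisfies
\be\label{eig}
\sum_{|I|=k}\prod_{j\in I,\,l\notin I}\frac{s_\de(x_j-x_l-ib)}{s_\de(x_j-x_l)}\prod_{j\in I}e^{-ia_{-\de}\partial_{x_j}}J_N=e_k(Y_\de)J_N,\quad k=1,\ldots,N,\ \ \de=+,-.
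\ee
Here $e_k$ is the $k$th elementary symmetric polynomial, $s_\de(z)\equiv\sinh(\pi z/a_\de)$, and
\be
X_{j,\de}\equiv e^{2\pi x_j/a_\de},\quad Y_{j,\de}\equiv e^{2\pi y_j/a_\de},\quad q_\de\equiv e^{-2\pi ia_{-\de}/a_\de},\quad t_\de\equiv e^{-2\pi i\hb/a_\de}.
\ee

\begin{lemma}\label{Lem:apriori}
(i) For sufficiently small $|\tau-1|$, $\|\im x\|$ and $\|\im y\|$, the function $\Psi_N$ is holomorphic in $(\tau,b,x,y)$ and bounded by $C\exp(C(\|x\|+\|y\|))$.

(ii) For $\tau=1$, $x,y\in\R^N$, any $\ep>0$ and any multi-index $\ell$,
\be
|\partial_y^\ell\Psi_N(x,y)|\le C\exp\big(\ep(\|x\|+\|y\|)-\ga V(x)\big).
\ee
\end{lemma}

\begin{proof}
Unfolding \eqref{JN}, we get an integral over $z=(z^1,\ldots,z^{N-1})$ with $z^l\in\R^l$. Put $z^N\equiv x$. For $0<\eta<\re\hb$ we have
\begin{multline}\label{GT}
\Psi_N=\cG^{N(N-1)/2}\exp\Big(i\alpha y_N\Sigma x+\alpha\eta\sum_{j<k}(y_j-y_k)\Big)\\
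\times\int dz\prod_{l=1}^{N-1}\Big(\frac{W_l(z^l)}{l!}\,e^{i\alpha(y_l-y_{l+1})\Sigma z^l}\prod_{j=1}^{l+1}\prod_{k=1}^lc(z^l_k-z^{l+1}_j-i\eta)\Big).
\end{multline}
Indeed, with $\hb/2$ in place of $\eta$ this is the definition, and the shifts $z^l\to z^l+i(N-l)(\hb/2-\eta)$ meet no poles. They are justified by the following estimate.

By \eqref{cbd}, the product of all factors $W_l$ and $c$ is bounded by a constant times $\exp(-\ga V(\re x)+\ga\sum_lF_l(\re z^{l+1},z^l))$, where, as in III Appendix~A,
\be
F_l(v,v')\equiv V(v)+V(v')-\sum_{j,k}|v_j-v'_k|,\qquad v\in\R^{l+1},\ \ v'\in\R^l.
\ee
Let $n(s)\equiv\#\{j\mid v_j>s\}-\#\{k\mid v'_k>s\}$. Writing each distance as the integral of an indicator function, we find $F_l=-\int_\R n(s)(n(s)-1)\,ds$. Now $n(n-1)\geq0$, and $n(n-1)\geq2$ if $s$ separates some $v'_k$ from all $v_j$. Hence $F_l\le-2(\|v'\|-\|v\|)_+$, and the product is at most
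\be\label{GTbd}
C\exp\big(-\ga V(\re x)-2\ga(\|z\|-\|\re x\|)_+\big).
\ee
For fixed $\eta$, this bound is uniform for $\tau$ near $1$ and small $\im x$. Since $\alpha$ is real, the exponentials in the integrand are at most $\exp(C\|\im y\|\,\|z\|)$, and (i) follows. For real $x,y$, the integral and its $y$-derivatives are bounded by $e^{-\ga V(x)}$ times a polynomial in $\|x\|$. Taking $\eta$ small gives (ii).
\end{proof}

We next need the A$\Delta$Os in the variables $y$. Let $T_{j,\de}$ be the shift $y_j\to y_j-ia_{-\de}$. It multiplies $Y_{j,\de}$ by $q_\de$, fixes $Y_{j,-\de}$, and multiplies $e^{i\alpha x\cdot y}$ by $X_{j,\de}$. Take the operator in \eqref{eig} with $(b,x)\to(\hb,y)$ and conjugate it by the exponential in \eqref{Psi}. Omitting the subscripts $\de$ on the right, the result is
\be\label{cA}
\cA_{k,\de}\equiv\sum_{|I|=k}\ \prod_{\substack{j<l\\ j\in I,\,l\notin I}}\frac{1-Y_l/tY_j}{1-Y_l/Y_j}\prod_{\substack{j<l\\ j\notin I,\,l\in I}}\frac{1-tY_l/Y_j}{1-Y_l/Y_j}\ \prod_{j\in I}T_j.
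\ee

\begin{lemma}\label{Lem:tube}
Let $b\in(0,2a)$ and $x\in\R^N$. Then $\Psi_N(x,\cdot)$ extends holomorphically to the tube $d_N(\re y)>0$, where it satisfies
\be\label{sys}
\cA_{k,\de}F=e_k(X_\de)F,\qquad k=1,\ldots,N,
\ee
for both signs $\de$.
\end{lemma}

\begin{proof}
By duality it suffices to continue $J_N(b;x,y)$, with $y$ real, to the tube $d_N(\re x)>0$, and to prove \eqref{eig} there. For $f\in C_c^\infty(\R)$ real-valued, let $\Gamma_f\equiv\{s+if(s)\mid s\in\R\}$. Let $J^f$ denote the unfolded integral \eqref{JN} with every variable integrated over $\Gamma_f$.

The integrand can be singular only if a difference of two of the variables $x_j,z^l_k$ lies on one of the rays $\pm i[\min(b,\hb/2),\infty)$. Differences of points of $\Gamma_f$ lie in the double cone $|\im v|\le\|f'\|_\infty|\re v|$, which has positive distance from these rays. The estimate \eqref{GTbd} applies to the real parts of the variables, so $J^f$ is holomorphic in $(b,x)$ near $(0,2a)\times\Gamma_f^N$. If $\tilde f$ is $C^1$-close to $f$, we can move the contours one at a time and conclude that $J^{\tilde f}=J^f$ near $\Gamma_f^N$.

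For $x$ in the tube, the set of $f$ with $x\in\Gamma_f^N$ is nonempty and convex. Hence $J^f(x)$ does not depend on the choice of such an $f$. It defines a holomorphic continuation of $J_N$, real-analytic in $b\in(0,2a)$. The equations \eqref{eig} hold for $b<a_s$ near real $x$, so by analyticity they hold on the tube and for all $b\in(0,2a)$.
\end{proof}

\section{Series expansions}\label{Sec3}

The operators \eqref{cA} are power series in the variables
\be
w_{k,\de}\equiv Y_{k+1,\de}/Y_{k,\de}=e^{-\alpha a_{-\de}(y_k-y_{k+1})},\qquad k=1,\ldots,N-1.
\ee
Noumi and Shiraishi \cite[Theorem~1.3 and Section~2.1]{NS12} showed that, for each $\de$, the system \eqref{sys} has the formal solution $e^{i\alpha x\cdot y}\Phi_\de(x,y)$, where
\be\label{Phi}
\Phi_\de(x,y)=\sum_{\mu\in\N^{N-1}}\Phi_{\de,\mu}(x)w_\de^\mu\equiv\sum_\theta c_N(\theta)\prod_{i<j}(Y_j/Y_i)^{\theta_{ij}}.
\ee
The last sum runs over strictly upper triangular matrices with entries in $\N$. With $n_{ijk}\equiv\sum_{l>k}(\theta_{il}-\theta_{jl})$ and $(v;q)_n\equiv\prod_{m=0}^{n-1}(1-q^mv)$, its coefficients are
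\be\label{cN}
c_N(\theta)\equiv\prod_{1\le i<j\le k\le N}\frac{(q^{n_{ijk}}tX_j/X_i;q)_{\theta_{ik}}}{(q^{n_{ijk}+1}X_j/X_i;q)_{\theta_{ik}}}
\prod_{1\le i\le j<k\le N}\frac{(q^{n_{ijk}-\theta_{jk}+1}X_j/tX_i;q)_{\theta_{ik}}}{(q^{n_{ijk}-\theta_{jk}}X_j/X_i;q)_{\theta_{ik}}}.
\ee
They assume $|q|<1$, but coefficientwise their result is an identity of rational functions of $q,t,X$. It therefore applies whenever no denominator vanishes.

We record two consequences of \eqref{cN}. Write $x_{\le k}\equiv(x_1,\ldots,x_k)$ and $x_{>k}\equiv(x_{k+1},\ldots,x_N)$. If $\theta_{ij}=0$ for $i\le k<j$, then $c_N(\theta)$ factorizes, so that
\be\label{Phifac}
\Phi_\de(x,y)\big|_{w_{k,\de}=0}=\Phi_\de(x_{\le k},y_{\le k})\,\Phi_\de(x_{>k},y_{>k}).
\ee
Moreover, the constant term of $\Phi_\de$ is $1$, and the coefficient of $w_{k,\de}$ is $h_\de(x_k-x_{k+1})$, where
\be\label{hde}
h_\de(z)\equiv\frac{s_\de(i\hb)\,s_\de(z+i\hb)}{s_\de(ia_{-\de})\,s_\de(z+ia_{-\de})}.
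\ee

The next lemma controls the small denominators by a device of Hardy and Littlewood \cite{HL46}. We write $|\mu|\equiv\sum_k\mu_k$. The parameter $n$ and non-real $\tau$ are needed only for Theorem~\ref{Thm:conv}.

\begin{lemma}\label{Lem:coef}
Let $d_*>0$. There is an $\ep_1>0$ such that, for each $\kappa\in(0,1)$ and a suitable $R=R(\kappa)\geq1$,
\be
|\Phi_{\de,\mu}(x)|\le R^{\,n+|\mu|}
\ee
whenever $x\in\R^N$, $\min_{j\ne k}|x_j-x_k|\geq d_*$, $n\geq1$ is an integer, $|\tau-1|\le\ep_1$, $|\mu|\,|\im\tau|\le\ep_1$, and $|1-q_\de^m|\geq\kappa^m/n$ for $1\le m\le|\mu|$.
\end{lemma}

\begin{proof}
At most $(1+|\mu|)^{N^2}$ matrices $\theta$ contribute to $\Phi_{\de,\mu}$, and each satisfies $\sum\theta_{ij}\le|\mu|$. So $c_N(\theta)$ consists of $O(|\mu|)$ quotients of linear factors, and all powers $q^m$ in it satisfy $|\log|q^m||\le C\ep_1$. For $i\ne j$, the number $|\log|X_j/X_i||$ is bounded below. If $\ep_1$ is small, each quotient with $i\neq j$ is therefore bounded by a constant.

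The factors with $i=j$ equal $(q/t)^m(t;q)_m/(q;q)_m$ with $m=\theta_{ik}$. We have the formal identity
\be
\sum_{m\geq0}\frac{v^m}{(q;q)_m}=\exp\Big(\sum_{m\geq1}\frac{v^m}{m(1-q^m)}\Big).
\ee
Up to order $|\mu|$, its right side is majorized by $(1-v/\kappa)^{-n}$. Hence $|1/(q;q)_m|\le2^{n+m}\kappa^{-m}$ for $m\le|\mu|$, and the lemma follows.
\end{proof}

We call positive periods \emph{admissible} if, for some $\kappa\in(0,1)$,
\be\label{adm}
|1-q_\de^m|\geq\kappa^m,\qquad m\geq1,\quad\de=+,-.
\ee
On a compact interval of ratios $a_-/a_+$, the $m$th condition fails on a set of measure $O(\kappa^m)$. Thus almost all ratios are admissible, and so is every Diophantine ratio. For the remainder of this section the periods are admissible and $x\in\R^N$ has distinct entries. By Lemma~\ref{Lem:coef}, the series $\Phi_\pm(x_\sigma,y)$ then converge for large $d_N(\re y)$.

By a \emph{germ} we mean a function holomorphic on some tube $d_N(\re y)>d_1$. We call it $\de$-periodic if it is invariant under all $T_{j,\de}$. Note that $\Phi_{-\de}$ is $\de$-periodic. The following is a version of the familiar fact that the Macdonald system has rank $N!$, cf.~\cite{vMS10}.

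\begin{lemma}\label{Lem:basis}
Fix $\de$. Every germ $F$ solving \eqref{sys} can be written uniquely as $\sum_{\sigma}f_\sigma(y)e^{i\alpha x_\sigma\cdot y}\Phi_\de(x_\sigma,y)$ with $\de$-periodic germs $f_\sigma$.
\end{lemma}

\begin{proof}
We omit $\de$. The ring $\C[T_1,\ldots,T_N]$ is free over the symmetric polynomials, with basis $T^\ell$, $0\le\ell_j\le N-j$. At $w=0$ we have $\cA_k=e_k(T)$. So the operators $T^\ell\cA_1^{\nu_1}\cdots\cA_N^{\nu_N}$ of a given total degree are related to the monomials in $T$ of that degree by a square matrix that is holomorphic in $w$ and invertible at $w=0$. Inverting it, we express each $T_jT^\ell$ through these operators. It follows that for every solution $F$, the vector $\vec F\equiv(T^\ell F)_\ell$ satisfies $T_j\vec F=Q_j(w)\vec F$, with matrices $Q_j$ that are holomorphic near $w=0$ and independent of $F$.

Let $\Xi$ be the matrix whose columns are these vectors for the $N!$ solutions $e^{i\alpha x_\sigma\cdot y}\Phi(x_\sigma,y)$. Its entries are $e^{i\alpha x_\sigma\cdot y}(X_\sigma^\ell+O(w))$. The matrix $(X_\sigma^\ell)$ is invertible, because every function on the $N!$ distinct points $X_\sigma$ is the restriction of a polynomial, hence of a combination of the basis monomials. So $\Xi$ is invertible for small $w$. Since $T_j\Xi=Q_j\Xi$, the vector $(f_\sigma)\equiv\Xi^{-1}\vec F$ is periodic. This proves existence. Any representation of the stated form implies $\vec F=\Xi\,(f_\sigma)$, which proves uniqueness.
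\end{proof}

\begin{theorem}\label{Thm:HC}
Let the periods be admissible, let $b\in S_a$, and let $x\in\R^N$ have distinct entries. Then, for $d_N(y)$ large enough,
\be\label{HC}
\Psi_N(x,y)=\sum_{\sigma\in S_N}C_N(x_\sigma)e^{i\alpha x_\sigma\cdot y}\,\Phi_+(x_\sigma,y)\,\Phi_-(x_\sigma,y).
\ee
\end{theorem}

Both sides are real-analytic in $y$. Hence \eqref{HC} persists on any region $d_N(y)>d_0$ on which Lemma~\ref{Lem:coef} guarantees convergence.

\begin{proof}
First let $b\in(0,a_l)$. By Lemmas~\ref{Lem:tube} and~\ref{Lem:basis},
\be
\Psi_N=\sum_\sigma f_\sigma\, e^{i\alpha x_\sigma\cdot y}\Phi_+(x_\sigma,y)
\ee
with $+$-periodic $f_\sigma$. The operators $\cA_{k,-}$ commute with multiplication by $\Phi_+$ and have $+$-periodic coefficients. Applying $\cA_{k,-}-e_k(X_-)$ and using uniqueness, we see that each $f_\sigma e^{i\alpha x_\sigma\cdot y}$ solves \eqref{sys} with $\de=-$. Therefore
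\be
f_\sigma e^{i\alpha x_\sigma\cdot y}=\sum_{\sigma'}g_{\sigma'}\,e^{i\alpha x_{\sigma'}\cdot y}\Phi_-(x_{\sigma'},y)
\ee
with $-$-periodic $g_{\sigma'}$. Applying $T_{j,+}$ and using uniqueness again, we get
\be
T_{j,+}\,g_{\sigma'}=e^{2\pi(x_{\sigma(j)}-x_{\sigma'(j)})/a_+}g_{\sigma'},\qquad j=1,\ldots,N.
\ee
Now $g_{\sigma'}$ is a Laurent series in $Y_{1,+},\ldots,Y_{N,+}$, and $T_{j,+}$ multiplies its monomials by powers of $q_+$. Since $|q_+|=1$ and $q_+$ is not a root of unity, $g_{\sigma'}$ vanishes for $\sigma'\ne\sigma$ and $g_\sigma$ is constant.

Thus \eqref{HC} holds with certain constants in place of $C_N(x_\sigma)$. Let $d_N(y)\to\infty$. By \eqref{old}, \eqref{Mu}, \eqref{EPsi} and linear independence of the plane waves, these constants equal $C_N(x_\sigma)$.

Finally, both sides of \eqref{HC} are holomorphic in $b$, and the convergence is uniform on any closed rectangle in $S_a$ once $d_N(y)$ is large. So \eqref{HC} extends to all $b\in S_a$.
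\end{proof}

\section{Arbitrary periods}\label{Sec4}

From now on $a_+,a_->0$ are arbitrary. Let $\cC_N\equiv\{x\in\R^N\mid d_N(x)\geq0\}$. For $x,y\in\cC_N$, we call the differences $x_j-x_{j+1}$ and $y_j-y_{j+1}$ \emph{gaps}, and we denote by $D(x,y)$ the maximum of $1$ and all gaps. Real translations of $x$ or $y$ along $(1,\ldots,1)$ only multiply the functions under study by a common phase. In this section we may therefore assume $x_N=y_N=0$, so that $\|x\|,\|y\|\le ND(x,y)$.

The expansion \eqref{HC} may break down because of small denominators, and it says nothing when some gaps are small. However, it implies that $\Psi_N$ nearly solves certain differential equations whose coefficients are holomorphic in all parameters. This property can be propagated.

Put $\rho\equiv(N-1,\ldots,1,0)$ and $\omega_k\equiv(1,\ldots,1,0,\ldots,0)$ with $k$ ones. Let $\omega$ be one of $\rho,\omega_1,\ldots,\omega_{N-1}$. For $x,y\in\cC_N$ define
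\be\label{f}
f(\tau,\zeta;s)\equiv\Psi_N(x+\zeta\rho,\ y+\zeta\rho+s\omega),
\ee
evaluated at the periods $(\tau a_+,a_-/\tau)$. For $K\geq1$ define
\be
\begin{gathered}
P_K(\lambda)\equiv\prod_{\sigma\in S_N}\ \prod_{m,n\in\N,\ m+n<K}(\lambda-\lambda_{\sigma mn}),\\
\lambda_{\sigma mn}\equiv i\alpha(x+\zeta\rho)_\sigma\cdot\omega-\alpha(ma_-/\tau+n\tau a_+).
\end{gathered}
\ee
The term of \eqref{HC} with indices $\sigma$ and $w_+^\mu w_-^\nu$ depends on $s$ through the factor $e^{\lambda_{\sigma mn}s}$. Here $(m,n)=(|\mu|,|\nu|)$ if $\omega=\rho$, and $(m,n)=(\mu_k,\nu_k)$ if $\omega=\omega_k$.

\begin{lemma}\label{Lem:key}
There are positive constants $\ep_0,c_*,C_*$, independent of $K$, such that
\be\label{key}
|P_K(\partial_s)f(\tau,\zeta;s)|\le C(K)\exp\big(C_*(D+s)-c_*Ks\big)
\ee
for all $x,y\in\cC_N$, $D\geq D(x,y)$, $s\geq0$ and $|\tau-1|,|\zeta|\le\ep_0$.
\end{lemma}

\begin{proof}
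Choose $\ep_0$ small. Let $Z$ be the compact set of $\tau\in[1-\ep_0,1+\ep_0]$ for which the deformed periods satisfy \eqref{adm}, with $\kappa$ so small that $Z$ has positive measure. Take $R$ from Lemma~\ref{Lem:coef} with $d_*=1$. Fix $d_0\geq1$ such that $R|w_{k,\de}|\le1/2$ when $\tau\in Z$ and $y_k-y_{k+1}\geq d_0$.

Let $\tau\in Z$ and $\zeta\in[d_0,d_0+1]$. Then \eqref{HC} applies to $f$, and its terms are bounded by $C2^{-|\mu|-|\nu|}|e^{\lambda_{\sigma mn}s}|$. The operator $P_K(\partial_s)$ annihilates the terms with $m+n<K$. It multiplies the others by at most $C(K)(D+|\mu|+|\nu|)^{\deg P_K}$. Hence
\be\label{good}
|P_K(\partial_s)f|\le C(K)\exp(D-\alpha a_sKs/2).
\ee

On the other hand, $P_K(\partial_s)f$ is holomorphic in $(\tau,\zeta)$ on the product of the disc $|\tau-1|<2\ep_0$ and the rectangle $-1<\re\zeta<d_0+2$, $|\im\zeta|<2\ep_0$. The coefficients of $P_K$ are polynomially bounded in $D$. By Lemma~\ref{Lem:apriori}(i) and Cauchy's estimates in $s$, we therefore have there
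\be\label{crude}
|P_K(\partial_s)f|\le C(K)\exp(C_*(D+s)),
\ee
with $C_*\geq 1$ independent of $K$. We interpolate between \eqref{good} and \eqref{crude} by Lemma~\ref{Lem:two}, first in $\zeta$ for $\tau\in Z$, and then in $\tau$. The two exponents depend only on the domains and on $Z$, so \eqref{key} follows.
\end{proof}

We introduce two approximations to $\Psi_N$, for $x$ with distinct entries. For $\Lambda\in\cL$, let $\Psi_N^\Lambda$ be the finite sum of those terms in \eqref{HC} whose monomial $w_+^\mu w_-^\nu$ satisfies
\be
a_-|\mu|+a_+|\nu|\le\Lambda.
\ee
If we keep this index set and deform the periods, we obtain a meromorphic function of $\tau$. We shall see that it is regular at $\tau=1$, and this defines $\Psi_N^\Lambda$ even when $a_-/a_+$ is rational. Next, for $I\subset\{1,\ldots,N\}$ let $\bar I$ be the complement, and let $x_I$ list the $x_j$, $j\in I$, in order of increasing index. Put
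\be
\Psi_N^{(k)}(x,y)\equiv\sum_{|I|=k}\ \prod_{j\in I,\,l\notin I}c(x_j-x_l)\cdot\Psi_k(x_I,y_{\le k})\Psi_{N-k}(x_{\bar I},y_{>k}).
\ee

\begin{proposition}\label{Prop:cone}
Let $\ep>0$ and $x,y\in\cC_N$ with $d_N(x)>0$.

(i) Let $\Lambda<\Lambda'$ be consecutive elements of $\cL$, and let $r<\Lambda'$. Then $\Psi_N^\Lambda$ is regular at $\tau=1$, and
\be
|\Psi_N-\Psi_N^\Lambda|\le Ce^{-\ga V(x)-\alpha rd_N(y)}\qquad\text{if}\quad d_N(y)\geq\ep D(x,y).
\ee

(ii) Let $1\le k<N$ and $r<a_s$. Then
\be
|\Psi_N-\Psi_N^{(k)}|\le Ce^{-\ga V(x)-\alpha r(y_k-y_{k+1})}\qquad\text{if}\quad y_k-y_{k+1}\geq\ep D(x,y).
\ee
\end{proposition}

\begin{proof}
In case (i) take $\omega=\rho$ and $s_1=d_N(y)$. In case (ii) take $\omega=\omega_k$, $s_1=y_k-y_{k+1}$, $\Lambda=0$ and $\Lambda'=a_s$. Form the function \eqref{f} with $y$ replaced by $y-s_1\omega\in\cC_N$, so that $f(1,0;s_1)=\Psi_N(x,y)$. Put $D=D(x,y)$. Choose $\xi$ and then $\eta\in(0,\ep)$ such that
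\be
\alpha\max(r,\Lambda)<\xi<\alpha\Lambda',\qquad(2+\xi)\eta\le(\xi-\alpha r)\ep.
\ee
Since $V(x)\le CD$, we can fix $K>\Lambda/a_s$, independently of $x,y$, such that
\be
C_*(D+s)-c_*Ks\le-\ga V(x)-\xi s\qquad\text{for all } s\geq\eta D.
\ee

First let $\tau=1$ and $\zeta=0$. The zeros of $P_K$ are $O(D)$. Their real parts lie in $-\alpha\cL$, at a fixed distance from $-\xi$. By Lemma~\ref{Lem:apriori}(ii), the derivatives of $f$ of order less than $\deg P_K$ at $s_0\equiv\eta D$ are $O(e^{\eta D-\ga V(x)})$. In view of \eqref{key}, Lemma~\ref{Lem:ode} applies with $C_0=Ce^{(1+\xi)\eta D-\ga V(x)}$. It yields an exponential polynomial $p(s)$, with exponents $\lambda_{\sigma mn}$ for $ma_-+na_+\le\Lambda$, such that
\be
|f(s)-p(s)|\le C\exp\big((2+\xi)\eta D-\ga V(x)-\xi s\big),\qquad s\geq\eta D.
\ee
If $s_1\geq\ep D$, this is the asserted bound, with $p(s_1)$ in place of $\Psi_N^\Lambda$ or $\Psi_N^{(k)}$.

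It remains to identify $p$. For this we fix $x,y$ and let constants depend on them. Consider the domain $|\tau-1|<\ep_2$, ${\rm dist}(\zeta,[0,\infty))<\ep_2$. For small $\ep_2$, none of the numbers $\lambda_{\sigma mn}$ meets the line $\re\lambda=-\xi$ on this domain. Applying Lemma~\ref{Lem:key} with $x,y$ shifted by nonnegative multiples of $\rho$, we get $P_K(\partial_s)f=O(e^{-\xi s})$, locally uniformly there. By Lemma~\ref{Lem:ode} with $s_0=0$, the function $p$ extends holomorphically to this domain, and it is characterized by its exponents and by $f-p=O(e^{-\xi s})$.

Now let $\tau$ be real with admissible deformed periods, and let $\zeta$ be large and positive. By Theorem~\ref{Thm:HC}, $p$ is the sum of the terms of \eqref{HC} with $ma_-+na_+\le\Lambda$. In case (i) this sum is $\Psi_N^\Lambda$. In case (ii) it is $\Psi_N^{(k)}$, by \eqref{Phifac} and Theorem~\ref{Thm:HC} for $k$ and $N-k$ particles. Since $d_N(x)>0$, both functions are analytic in $\zeta\geq0$, so the equality persists at $\zeta=0$. The admissible $\tau$ are dense, so it is an identity of meromorphic functions of $\tau$. As $p$ is holomorphic at $\tau=1$, the proof is complete.
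\end{proof}

Thus \eqref{HC} provides a complete asymptotic expansion for all periods. We now show that it also converges when suitably grouped. This result is not used in Section~\ref{Sec5}.

\begin{theorem}\label{Thm:conv}
Let $a_+,a_->0$ and $b\in S_a$, and let $x\in\R^N$ have distinct entries. There are a number $d_0$ and a sequence $\Lambda_n\to\infty$ in $\cL$ such that $\Psi_N^{\Lambda_n}(x,y)\to\Psi_N(x,y)$ whenever $d_N(y)\geq d_0$.
\end{theorem}

\begin{proof}
By symmetry we may assume $d_N(x)>0$. Constants may now depend on $x$. We replace $\tau$ by the coordinate $\vartheta\equiv a_-/\tau^2a_+$, with base point $\vartheta_0\equiv a_-/a_+$. Then $q_+=e^{-2\pi i\vartheta}$ and $q_-=e^{-2\pi i/\vartheta}$.

Let $H$ be a large fixed integer and $Q\equiv Hn$. Dirichlet's theorem gives a reduced fraction $L'/L$ with $L\le Q$ and $|\vartheta_0-L'/L|\le1/LQ$. Let $\cD_n$ be the closed disc with center $L'/L$ and radius $3/LQ$, and set
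\be
\cI_n\equiv\{(\mu,\nu)\mid|\mu|L'/L+|\nu|\le n\}.
\ee
Let $\Sigma_n(\vartheta)$ be the sum of the terms of \eqref{HC} with $(\mu,\nu)\in\cI_n$. For $H$ large we have $(|\mu|+|\nu|)|\im\tau|\le\ep_1$ on $\cI_n\times\cD_n$, with $\ep_1$ as in Lemma~\ref{Lem:coef}. Hence $\Sigma_n$ can only have real poles in $\cD_n$. Moreover, for $H$ large and real $\vartheta\in\cD_n$, the set $\cI_n$ is also given by $\vartheta|\mu|+|\nu|<n+1/2L$. So $\Sigma_n(\vartheta)$ is one of the truncations $\Psi_N^\Lambda$ for the periods belonging to $\vartheta$. By Proposition~\ref{Prop:cone}(i), $\Sigma_n$ is holomorphic on $\cD_n$. We define $\Lambda_n$ by $\Sigma_n(\vartheta_0)=\Psi_N^{\Lambda_n}$.

Consider the annulus $1/LQ\le|\vartheta-L'/L|\le3/LQ$. On it we have $|m\vartheta-m'|\geq1/2Q$ for all integers $m,m'$ with $1\le m\le Q/6$, as one sees by distinguishing whether or not $mL'/L=m'$. Hence
\be\label{ann}
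|1-q_\de^m|\geq c_1/Q,\qquad1\le m\le c_1Q,\quad\de=+,-,
\ee
where $c_1>0$ depends only on $\vartheta_0$. For $H$ large, $|\mu|,|\nu|\le c_1Q$ on $\cI_n$. Put $\kappa\equiv\min(c_1/H,1/2)$. By Lemma~\ref{Lem:coef}, $|\Sigma_n|\le C^n$ on the boundary of $\cD_n$, with $C$ independent of $y\in\cC_N$. By the maximum principle this holds throughout $\cD_n$.

The interval $L'/L+[1/LQ,2/LQ]$ has length at least $Q^{-2}$. The condition $|1-q_\de^m|\geq\kappa^m$ for all $m>c_1Q$ and both $\de$ fails only on a set of measure $O(2^{-c_1Q})$. For large $n$ it therefore holds on a compact subset $Z_n$ filling at least half of the interval. On $Z_n$ we have $|1-q_\de^m|\geq\kappa^m/n$ for all $m\geq1$, by \eqref{ann}. Hence Theorem~\ref{Thm:HC} and Lemma~\ref{Lem:coef} give
\be
|\Psi_N-\Sigma_n|\le C^ne^{-c_2nd_N(y)}\qquad\text{on }Z_n,
\ee
for $d_N(y)$ beyond a threshold independent of $n$, with $c_2>0$. We rescale $\cD_n$ to the unit disc and apply Lemma~\ref{Lem:two}. This gives $|\Psi_N-\Sigma_n|\le C(y)C^ne^{-\beta c_2nd_N(y)}$ at $\vartheta_0$, with $\beta>0$ independent of $n$ and $y$. For large $d_N(y)$ this tends to $0$.
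\end{proof}

\section{Uniform asymptotic behavior}\label{Sec5}

We return to $\rE_N$. Setting $\rE_0\equiv1$ and
\be
U_I(x)\equiv\frac{C_N(x_I,x_{\bar I})}{C_N(x)}=\prod_{\substack{l<j\\ j\in I,\,l\notin I}}(-u(x_j-x_l)),
\ee
we define the cluster sums
\begin{align}
\rE_N^{(k)}(x,y)&\equiv\sum_{|I|=k}U_I(x)\,\rE_k(x_I,y_{\le k})\,\rE_{N-k}(x_{\bar I},y_{>k}),\label{Ek}\\
\tilde\rE_N^{(l)}(x,y)&\equiv\sum_{|J|=l}U_J(y)\,\rE_l(x_{\le l},y_J)\,\rE_{N-l}(x_{>l},y_{\bar J}).
\end{align}
They are interchanged by the duality \eqref{dual}. The products of $\rE_N$, $\rE_N^{\as}$ and $\rE_N^{(k)}$ with $C_N(x)$ are symmetric in $x$, and $u$ is bounded on $\R$. In estimating these functions we may thus assume $x\in\cC_N$, and by continuity $d_N(x)>0$.

\begin{theorem}\label{Thm:cluster}
The function $\rE_N$ is bounded on $\cB\times\R^N\times\R^N$. Moreover, for $0<r<a_s$ and $1\le k<N$,
\be\label{cluster}
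|(\rE_N-\rE_N^{(k)})(b;x,y)|\le Ce^{-\alpha r(y_k-y_{k+1})},\qquad b\in\cB,\ \ x\in\R^N,\ \ y\in\cC_N.
\ee
\end{theorem}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. By the induction hypothesis, all cluster sums are bounded. By the remark above and its dual, we may assume $x,y\in\cC_N$ for both claims. Put $D=D(x,y)$. If all gaps are less than $1$, the claims follow by compactness. Otherwise $D$ equals one of the gaps. Proposition~\ref{Prop:cone}(ii) with $\ep=1$, together with \eqref{cbd}, \eqref{Mu} and \eqref{EPsi}, yields
\be\label{ygap}
\rE_N=\rE_N^{(l)}+O(e^{-\alpha rD})\qquad\text{if }D=y_l-y_{l+1}.
\ee
By duality,
\be\label{xgap}
\rE_N=\tilde\rE_N^{(l)}+O(e^{-\alpha rD})\qquad\text{if }D=x_l-x_{l+1}.
\ee
This proves boundedness.

Now put $s\equiv y_k-y_{k+1}\le D$. If $D=s$, then \eqref{cluster} is \eqref{ygap}. Next suppose $D=y_l-y_{l+1}$ with $l\ne k$. Apply the induction hypothesis to $\rE_N^{(l)}$ at the $k$th gap of $y$, and to $\rE_N^{(k)}$ at the $l$th gap. Up to $O(e^{-\alpha rs})$, both become
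\be
\sum_{I_1,I_2,I_3}\frac{C_N(x_{I_1},x_{I_2},x_{I_3})}{C_N(x)}\prod_{i=1}^3\rE_{|I_i|}(x_{I_i},y^{(i)}).
\ee
Here $y^{(1)},y^{(2)},y^{(3)}$ are the blocks into which the two gaps cut $y$, and the sum runs over ordered set partitions with the corresponding sizes. So \eqref{cluster} follows from \eqref{ygap}.

Finally suppose $D=x_l-x_{l+1}$. In $\tilde\rE_N^{(l)}$, split $J$ into $J_1\subset\{1,\ldots,k\}$ and $J_2\subset\{k+1,\ldots,N\}$, and put $p\equiv|J_1|$. Exactly $(k-p)(l-p)$ factors of $U_J(y)$ straddle the $k$th gap, and by \eqref{Mu} each equals $\phi^{-2}+O(e^{-\alpha rs})$. Applying the induction hypothesis to both $\rE$-factors, we obtain, up to $O(e^{-\alpha rs})$,
\begin{multline}\label{double}
\sum\phi^{-2(k-p)(l-p)}\,U_{I_1}(x_{\le l})U_{I_2}(x_{>l})U_{J_1}(y_{\le k})U_{J_2}(y_{>k})\\
\times\rE(x_{I_1},y_{J_1})\,\rE(x_{\bar I_1},y_{J_2})\,\rE(x_{I_2},y_{\bar J_1})\,\rE(x_{\bar I_2},y_{\bar J_2}).
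\end{multline}
The sum runs over $p$, over $J_1,J_2$, and over $I_1\subset\{1,\ldots,l\}$ and $I_2\subset\{l+1,\ldots,N\}$, with $|I_1|=|J_1|=p$, $|I_2|=k-p$ and $|J_2|=l-p$. Complements are taken within each block, and particle numbers are suppressed.

The expression \eqref{double} is invariant under $(b,x,l)\leftrightarrow(\hb,y,k)$. The dual argument therefore shows that it also equals $\rE_N^{(k)}+O(e^{-\alpha rD})$. Now \eqref{cluster} follows from \eqref{xgap}.
\end{proof}

To reach the optimal rate, we need the first correction $\Psi_N^{a_s}-\Psi_N^0$. If $a_+\neq a_-$, let $\de$ be the sign with $a_\de=a_l$, and put $h(z,s)\equiv h_\de(z)e^{-\alpha a_ss}$, cf.~\eqref{hde}. If $a_+=a_-$, let $h(z,s)$ be the limit as $\tau\to1$ of
\be\label{hsum}
h_+(z)e^{-\alpha a_-s}+h_-(z)e^{-\alpha a_+s},
\ee
taken at the deformed periods; it is computed below. Define
\be
\Theta(z,s)\equiv h(z,s)-u(-z)e^{-i\alpha zs}h(-z,s).
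\ee
Pairing the permutations that differ by the interchange of $\sigma(k)$ and $\sigma(k+1)$, we find
\be\label{first}
\frac{\Psi_N^{a_s}}{C_N(x)}=\rE_N^{\as}+\sum_{k=1}^{N-1}\ \sum_{\sigma(k)<\sigma(k+1)}\frac{C_N(x_\sigma)}{C_N(x)}\,e^{i\alpha x_\sigma\cdot y}\,\Theta(x_{\sigma(k)}-x_{\sigma(k+1)},\,y_k-y_{k+1}).
\ee

\begin{lemma}\label{Lem:Theta}
We have $|\Theta(z,s)|\le C\varpi(s)$ for real $z\ne0$ and $s\geq1$. If $a_+=a_-$, then
\be\label{Thetalow}
\Theta(2\pi/\alpha s,s)=e^{-\alpha as}\big(-i\alpha^2gs^2/\pi+O(s)\big),\qquad g\equiv(a/\pi)^2\sin^2(\pi b/a).
\ee
\end{lemma}

\begin{proof}
If $a_+\ne a_-$, then $0<a_s<a_l$, so $h_\de$ is bounded on $\R$. This proves the bound in that case.

Let $a_+=a_-$. In this paragraph $a_\pm$ denote the deformed periods, and we use $v\equiv a_--a_+$ as a coordinate. Then $a_\pm=a\mp v/2+O(v^2)$, and $v\to-v$ interchanges $a_+$ and $a_-$. So \eqref{hsum} equals $(H(v)-H(-v))/v$, where
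\be
H(v)\equiv\frac{v\,s_+(i\hb)}{s_+(iv)}\cdot\frac{s_+(z+i\hb)}{s_+(z+iv)}\,e^{-\alpha a_-s}.
\ee
Consequently,
\be
h(z,s)=2H'(0)=e^{-\alpha as}\big(s\,h^{(1)}(z)+h^{(0)}(z)\big),
\ee
with meromorphic functions $h^{(0)},h^{(1)}$. For real $z$ bounded away from $0$, the second quotient in $H$ is uniformly bounded for small complex $v$. By Cauchy's estimate, $h^{(0)}$ and $h^{(1)}$ are bounded for such $z$. Near $z=0$, differentiation gives
\be\label{Laurent}
h^{(1)}(z)=-i\alpha g/z+O(1),\qquad h^{(0)}(z)=2g/z^2+O(1/z).
\ee
Since $u(0)=1$, this implies \eqref{Thetalow}.

It also shows that, for a small fixed $\eta>0$, the bound $|\Theta|\le Cs^2e^{-\alpha as}$ holds for real $z$ with $|z|\geq\eta/s$ and on the circle $|z|=\eta/s$. The only possible pole inside this circle is $z=0$. But Proposition~\ref{Prop:cone}(i) and \eqref{first} with $N=2$ show that $\Theta(z,s)$ stays bounded as $z\downarrow0$. So there is no pole, and the maximum principle completes the proof.
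\end{proof}

We can now prove the principal result.

\begin{theorem}\label{Thm:main}
Let $a_+,a_->0$ and $N\geq2$. With $\varpi$ given by \eqref{varpi}, we have
\be
|(\rE_N-\rE_N^{\as})(b;x,y)|\le C\varpi(d_N(y))
\ee
for all $b\in\cB$ and $x,y\in\R^N$ with $d_N(y)\geq0$. The constant depends only on $N$, $a_\pm$ and the compact set $\cB\subset S_a$.
\end{theorem}

\begin{proof}
We use induction on $N$, starting from $\rE_1=\rE_1^{\as}$. We may assume $d_N(x)>0$. Put $d\equiv d_N(y)$ and $D\equiv D(x,y)$. By Theorem~\ref{Thm:cluster} we may also assume $d\geq1$, so that $D$ is a gap. Note that $\varpi(s)\le C\varpi(d)$ for $s\geq d$.

Suppose $D\le2d$. Proposition~\ref{Prop:cone}(i), with $\Lambda=a_s$ and $\ep=1/2$, gives
\be\label{second}
\rE_N=M_N(y)\Psi_N^{a_s}/C_N(x)+O(e^{-\alpha rd})
\ee
for some $r>a_s$. The claim then follows from \eqref{first}, Lemma~\ref{Lem:Theta} and \eqref{Mu}.

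Suppose $D>2d$. We use \eqref{ygap} or \eqref{xgap} with $r=a_s/2$, so that their error terms are $O(\varpi(d))$. If $D=y_l-y_{l+1}$, we replace $\rE_l$ and $\rE_{N-l}$ in $\rE_N^{(l)}$ by their asymptotic forms. By the induction hypothesis this costs $O(\varpi(d))$, and by \eqref{Eas} the result is exactly $\rE_N^{\as}$.

If $D=x_l-x_{l+1}$, we make the same replacement in $\tilde\rE_N^{(l)}$. We also replace each of the factors of $U_J(y)$, say $n(J)$ in number, by $\phi^{-2}$. By \eqref{Mu}, we get
\be
\rE_N=\sum_{|J|=l}\phi^{-2n(J)}\,\rE_l^{\as}(x_{\le l},y_J)\,\rE_{N-l}^{\as}(x_{>l},y_{\bar J})+O(\varpi(d)).
\ee
Now group the permutations in \eqref{Eas} according to $J=\sigma^{-1}(\{1,\ldots,l\})$. Each term contains $n(J)$ factors $-u(x_k-x_j)$ with $j\le l<k$, and each of these equals $\phi^{-2}+O(\varpi(d))$. So $\rE_N^{\as}$ equals the same sum up to $O(\varpi(d))$.
\end{proof}

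It remains to show that $\varpi$ cannot be improved. For fixed $b$, let
\be
\Delta_N(d)\equiv\sup\big\{|(\rE_N-\rE_N^{\as})(b;x,y)|\ \big|\ x,y\in\R^N,\ d_N(y)=d\big\}.
\ee

\begin{theorem}\label{Thm:sharp}
Let $N\geq2$ and $b\in S_a\setminus\{a_+,a_-\}$. Then
\be
0<\liminf_{d\to\infty}\frac{\Delta_N(d)}{\varpi(d)}\le\limsup_{d\to\infty}\frac{\Delta_N(d)}{\varpi(d)}<\infty.
\ee
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Let $N\geq3$, fix $x$ with distinct entries, and fix $y_1-y_2=d$. As all other gaps of $y$ tend to infinity, Theorem~\ref{Thm:cluster} with $k=2$ and Theorem~\ref{Thm:main} show that $\rE_N-\rE_N^{\as}$ equals
\be
\sum_{\sigma(1)<\sigma(2)}\frac{C_N(x_\sigma)}{C_N(x)}(\rE_2-\rE_2^{\as})\big((x_{\sigma(1)},x_{\sigma(2)}),(y_1,y_2)\big)\exp\Big(i\alpha\sum_{j\geq3}x_{\sigma(j)}y_j\Big)+o(1).
\ee
The frequencies in $(y_3,\ldots,y_N)$ are distinct. Averaging over large cubes, we can therefore isolate the term $\sigma={\rm id}$. This gives $\Delta_N(d)\geq\Delta_2(d)$.

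Now let $N=2$, $z\equiv x_1-x_2\in(0,2]$ and $d\to\infty$. By \eqref{first} and \eqref{second},
\be
\rE_2-\rE_2^{\as}=(M(d)-1)\rE_2^{\as}+M(d)e^{i\alpha x\cdot y}\Theta(z,d)+o(e^{-\alpha a_sd}).
\ee
If $a_+=a_-$, then $b\ne a$ implies $g\ne0$. The claim follows from \eqref{Thetalow} and \eqref{Mu}.

If $a_+\ne a_-$, the function $k(d)\equiv e^{\alpha a_sd}(M(d)-1)$ is bounded, and
\be
e^{\alpha a_sd-i\alpha x\cdot y}(\rE_2-\rE_2^{\as})=k(d)+h_\de(z)-u(-z)e^{-i\alpha zd}\big(k(d)+h_\de(-z)\big)+o(1).
\ee
Averaging the values at $z$ and $z+\pi/\alpha d$ removes the oscillating term. Hence
\be
e^{\alpha a_sd}\Delta_2(d)\geq|k(d)+h_\de(z)|-o(1),\qquad z\in(0,1].
\ee
By \eqref{hde}, $h_\de$ is constant only if $\hb\in a_l\Z$ or $\hb\in a_s+a_l\Z$. In $S_a$ this means $b=a_s$ or $b=a_l$. So there are $z_1,z_2\in(0,1]$ with $h_\de(z_1)\ne h_\de(z_2)$, and the lower limit is at least $|h_\de(z_1)-h_\de(z_2)|/2$.
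\end{proof}

\begin{appendix}

\section{Two auxiliary estimates}

The first lemma is a form of the classical two-constants theorem. We include its proof because we need uniformity in the set $Z$.

\begin{lemma}\label{Lem:two}
Let $\Omega\subset\C$ be an open disc or rectangle, let $\Omega'\subset\Omega$ be compact, and let $\ell>0$. There is a $\beta\in(0,1)$ with the following property. Suppose $f$ is holomorphic with $|f|\le m_1$ on $\Omega$, and $|f|\le m_0$ on a compact set $Z\subset\Omega'\cap\R$ of Lebesgue measure at least $\ell$. Then $|f|\le m_0^\beta m_1^{1-\beta}$ on $\Omega'$.
\end{lemma}

\begin{proof}
We may assume $0<m_0<m_1$. Let $g_\Omega$ be the Green function of $\Omega$, and put $v(z)\equiv\int_Zg_\Omega(z,s)\,ds$. This function is continuous, is harmonic off $Z$, and vanishes on $\partial\Omega$. It satisfies $v\le C_0$ on $\Omega$ and $v\geq c_0\ell$ on $\Omega'$, with $c_0,C_0>0$ independent of $Z$. The maximum principle on $\Omega\setminus Z$ gives
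\be
\log|f|\le\log m_1-(v/C_0)\log(m_1/m_0).
\ee
So we can take $\beta=\min(c_0\ell/C_0,1/2)$.
\end{proof}

\begin{lemma}\label{Lem:ode}
Let $\xi\in\R$, $\eta>0$ and $R\geq1$. Let $P=P_1P_2$ be a product of monic polynomials, of total degree $n$, with all zeros in $|\lambda|\le R$. Assume that the zeros of $P_1$ satisfy $\re\lambda\geq-\xi+\eta$ and those of $P_2$ satisfy $\re\lambda\le-\xi-\eta$. Let $f$ be smooth on $[s_0,\infty)$, with
\be
|P(\partial_s)f(s)|\le C_0e^{-\xi s}\quad(s\geq s_0),\qquad|f^{(j)}(s_0)|\le C_0e^{-\xi s_0}\quad(0\le j<n).
\ee
Then there is a unique solution $p$ of $P_1(\partial_s)p=0$ with $f-p=O(e^{-\xi s})$, and
\be
|f(s)-p(s)|\le C(n,\eta)R^nC_0e^{-\xi s},\qquad s\geq s_0.
\ee
If $f$, its derivatives and the zeros depend holomorphically on parameters, and the hypotheses hold locally uniformly, then $p$ is holomorphic in these parameters.
\end{lemma}

\begin{proof}
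Suppose $\re\lambda\le-\xi-\eta$ and $|(\partial_s-\lambda)v|\le C'e^{-\xi s}$. Integrating from $s_0$, we get
\be
|v(s)|\le\big(|v(s_0)|e^{\xi s_0}+C'/\eta\big)e^{-\xi s}.
\ee
Removing the factors of $P_2$ one at a time in this way, we obtain $|P_1(\partial_s)f|\le C(n,\eta)R^nC_0e^{-\xi s}$.

For $\re\lambda\geq-\xi+\eta$, the operator $(I_\lambda v)(s)\equiv-\int_s^\infty e^{\lambda(s-s')}v(s')\,ds'$ is a right inverse of $\partial_s-\lambda$. It multiplies a bound $C'e^{-\xi s}$ by at most $1/\eta$. Hence
\be
p\equiv f-\Big(\prod_\lambda I_\lambda\Big)P_1(\partial_s)f,
\ee
with the product taken over the zeros of $P_1$, has the required properties. This formula also shows the holomorphy in parameters. Uniqueness holds because no nonzero solution of $P_1(\partial_s)p=0$ is $O(e^{-\xi s})$.
\end{proof}

\end{appendix}

\end{document}
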